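# Goto's unobstructedness criterion without ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto proved that a structure defined by closed forms is unobstructed if its deformation complex is elliptic and the second cohomology of that complex injects into de Rham cohomology. We show that ellipticity can be deleted when the cohomology is computed in a single Sobolev space, and that the closed structures then form an analytic manifold. An example shows that ellipticity cannot be deleted when the cohomology is computed with smooth forms. As an application, all closed Sp(2)Sp(1)-structures on closed 8-manifolds are unobstructed, and every closed quaternion-Kähler 8-manifold has closed non-parallel deformations.

## 1. Results

Let $\mathcal O$ be a $GL(n,\mathbb R)$-orbit in $\bigoplus_i\Lambda^{p_i}(\mathbb R^n)^*$ and let $X$ be a closed $n$-manifold. An *$\mathcal O$-structure* is a tuple of forms on $X$ of type $\mathcal O$ at every point. Fix a smooth closed $\mathcal O$-structure $\Phi$.

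For $A=\beta\otimes v$ put $\iota_A=\beta\wedge i_v$, and extend linearly. Set
$$W^k=\bigoplus_i\Lambda^{p_i+k-1}T^*X,\qquad E^k=\{\iota_A\Phi: A\in\Lambda^kT^*X\otimes TX\}\subset W^k .$$
The spaces $\Gamma(E^k)$ of smooth sections form a subcomplex $\#$ of $(\Gamma(W^\bullet),d)$ [G1, Theorem 1-2]. Inclusion induces
$$p^2:H^2(\#)\to\bigoplus_iH^{p_i+1}_{dR}(X).$$
We say that the symbol is *exact at $E^k$* if $E^{k-1}\xrightarrow{\xi\wedge}E^k\xrightarrow{\xi\wedge}E^{k+1}$ is exact for every real $\xi\ne0$. Goto's ellipticity requires this for all $k\ge1$ in [G1], and for $k=1,2$ in [G2].

Let $Z=\{\alpha\in\Gamma(E^1):d\alpha=0\}$. We call $\Phi$ *unobstructed* if every $\alpha\in Z$ is the velocity at $\Phi$ of a smooth path of closed $\mathcal O$-structures. It is *formally unobstructed* if the same holds for formal power series.

We write $L^2_r$ for Sobolev spaces. Let $Z_s$ be the space of closed $L^2_s$ sections of $E^1$, and $\mathcal M_s$ the set of closed $L^2_s$ $\mathcal O$-structures. The Sobolev version of $p^2$ is
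$$p^2_r:\ \{\sigma\in L^2_{r-1}(E^2):d\sigma=0\}\big/dL^2_r(E^1)\longrightarrow\bigoplus_iH^{p_i+1}_{dR}(X).$$

### Previous work

Goto proved that **ellipticity and injectivity of $p^2$ imply unobstructedness** ([G1, Theorem 1-5], [G2, Theorem 1-7]). This unifies the theorems of Bogomolov–Tian–Todorov and Joyce. His extension to generalized geometry [G3] keeps the ellipticity assumption. Papayanov [P] recast the formal theory in $L_\infty$ terms and refers to Goto for convergence. I know of no stronger general criterion in this setting.

Closed non-parallel Sp(2)Sp(1)-structures were constructed on nilmanifolds by Salamon [S] and Conti–Madsen [CM]. Conti–Madsen–Salamon [CMS] obtained them on $G_2/SO(4)$ by an explicit cohomogeneity-one perturbation. Their local abundance is due to Bryant (see [CMS]). Fowdar [F] proved that on a closed manifold a closed Sp(2)Sp(1)-structure is parallel if its metric is Einstein with non-negative scalar curvature.

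### New results

**Theorem A.** *Let $\mathcal O$ be any orbit, and fix an integer $s>n/2+1$. Assume*

**(CR)** *$d:L^2_r(E^1)\to L^2_{r-1}(W^2)$ has closed range for some real $r$.*

*Then the following are equivalent:*

*(a) $\Phi$ is formally unobstructed;*

*(b) $\Phi$ is unobstructed;*

*(c) near $\Phi$, the set $\mathcal M_s$ is a real-analytic submanifold of $L^2_s(W^1)$ whose tangent space at $\Phi$ is $Z_s$.*

*They hold if $p^2$ is injective. In (c) there is a chart that preserves smooth sections and smooth families in both directions.*

**Theorem B.** *Conditions (a)–(c) hold in each of the following cases.*

1. *$p^2_r$ is injective for some real $r$. No condition on the symbol is assumed.*
2. *$p^2$ is injective and the symbol is exact at one of $E^1$, $E^2$.*
3. *$p^2$ is injective for $\Phi$ and for the constant $\mathcal O$-structures on $\mathbb R^n/\mathbb Z^n$.*

*Moreover, suppose only that the symbol is exact at $E^2$. Then $\ker p^2$ is finite-dimensional, and near $\Phi$ the set $\mathcal M_s$ is analytically parametrised by the zero set of an analytic germ $\kappa:(Z_s,0)\to\ker p^2$ with $\kappa(\alpha)=O(\|\alpha\|^2)$.*

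Case 2 contains Goto's theorem. By case 3, every orbit that is topological in the sense of [G2] is unobstructed, without assuming ellipticity.

For an individual structure, injectivity of $p^2$ on smooth forms does not suffice.

**Theorem C.** *There is a closed $\mathcal O$-structure $\Phi$ on a closed 11-manifold, consisting of two 2-forms and a 6-form, such that $p^2$ is injective and $\Phi$ is formally unobstructed, but $\Phi$ is obstructed.*

*More precisely, for some $\alpha\in Z$ there is no path $\Phi_t$, $0\le t<\varepsilon$, of closed $C^3$ structures that is continuous in $C^1$ and satisfies $\Phi_t=\Phi+t\alpha+o(t)$ in $C^0$.*

The last theorem treats geometries to which Goto's theorem does not apply.

**Theorem D.** *Let $\mathcal O$ be the orbit of a self-dual 4-form on $\mathbb R^8$ whose stabiliser $H$ lies in $SO(8)$. This covers $H=\mathrm{Sp}(2)\mathrm{Sp}(1)$ and an open dense set of self-dual forms.*

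1. *Every closed $\mathcal O$-structure on a closed 8-manifold satisfies (a)–(c).*
2. *If $\dim H<21$, then $H^1(\#)$ is infinite-dimensional. In particular the complex is not elliptic.*
3. *For every $m$, the 4-form of any closed quaternion-Kähler 8-manifold lies in an $m$-parameter analytic family of closed $\mathrm{Sp}(2)\mathrm{Sp}(1)$-structures whose other members are neither Einstein nor parallel. No nonzero tangent vector of the family at the origin is a Lie derivative.*

Part 3 applies to $\mathbb{HP}^2$ and $\mathrm{Gr}_2(\mathbb C^4)$, where to my knowledge no such deformation was known.

Theorem A follows Kuranishi's method [Ku], with regularity obtained by Angenent's parameter trick [A]. Theorem C uses small divisors and resonances, an idea going back to Poincaré. For coisotropic submanifolds, Oh–Park [OP, Question 11.2] asked whether formal unobstructedness implies unobstructedness, and Kieserman [Ki] studied small divisors. We do not treat that setting.

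## 2. Preliminaries

Fix metrics and metric connections on all bundles. Choose a bundle map $j:E^1\to\operatorname{End}TX$ with $\iota_{ja}\Phi=a$, and put
$$\operatorname{Exp}(a)=\exp(\iota_{ja})\Phi=\Phi+a+N(a).$$
The orbit $\mathcal O$ is an embedded submanifold, being an orbit of a real algebraic action. So $\operatorname{Exp}$ is a fibrewise chart near the zero section.

Since $L^2_s$ is a Banach algebra, $\operatorname{Exp}$ is an analytic embedding of a neighbourhood of $0$ in $L^2_s(E^1)$ onto a neighbourhood of $\Phi$ in the space of $L^2_s$ structures. Also $N(a)=O(\|a\|^2)$.

**Lemma 1.** *For every $C^1$ section $a$ of $E^1$,*
$$\exp(-\iota_{ja})\,d\operatorname{Exp}(a)\in E^2\quad\text{pointwise}.\tag{1}$$
*Consequently (Goto), if $p^2$ is injective then $\Phi$ is formally unobstructed.*

*Proof.* In local coordinates, $\Theta=\operatorname{Exp}(a)$ is a map into $\mathcal O$. Hence $\partial_l\Theta\in T_\Theta\mathcal O=\exp(\iota_{ja})E^1$. Now $d\Theta=\sum dx^l\wedge\partial_l\Theta$ and $E^2=T^*X\wedge E^1$. As $\exp(\iota_{ja})$ is an automorphism of the exterior algebra, (1) follows.

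Suppose $a(t)=t\alpha+\cdots$ is a polynomial with $d\operatorname{Exp}a(t)=t^m\sigma+O(t^{m+1})$, where $m\ge2$. Then $\sigma$ is exact, and it lies in $E^2$ by (1). So $\sigma=db$ with $b\in\Gamma(E^1)$. Replacing $a(t)$ by $a(t)-t^mb$ raises the order of the error. Start with $a(t)=t\alpha$ and iterate. ∎

Call an operator *regular of order $m$* if, for each vector field $v$, it and all its iterated commutators with $\nabla_v$ are bounded $L^2_{k+m}\to L^2_k$ for every real $k$. Classical pseudodifferential operators are regular, because $\nabla_v$ has scalar principal symbol. Compositions of regular operators are regular.

**Lemma 2.** *Under (CR) there is an operator $R:\Gamma(W^2)\to\Gamma(E^1)$, regular of order $-1$, such that*
$$dRd=d\ \text{ on sections of }E^1,\qquad RdR=R.\tag{2}$$

*Proof.* Put $\langle\nabla\rangle=(1+\nabla^*\nabla)^{1/2}$. The operator $Y=\langle\nabla\rangle^{r-1}d\,\langle\nabla\rangle^{-r}$, from $E^1$ to $W^2$, is classical of order $0$ and has closed range on $L^2$. So the spectrum of $Y^*Y$ lies in $\{0\}\cup[c,C]$ with $c>0$. The Moore–Penrose inverse of $Y$ is
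$$Y^+=\frac1{2\pi i}\oint z^{-1}(z-Y^*Y)^{-1}Y^*\,dz,$$
where the contour surrounds $[c,C]$ but not $0$.

For $z$ on the contour, $z-Y^*Y$ is invertible on $L^2$. A Fredholm classical operator is elliptic [H, §19.5]. By elliptic regularity, $z-Y^*Y$ is therefore invertible on every $L^2_k$, and its inverse is norm-continuous in $z$. Iterating the identity
$$[\nabla_v,(z-Y^*Y)^{-1}]=(z-Y^*Y)^{-1}[\nabla_v,Y^*Y](z-Y^*Y)^{-1}$$
shows that $Y^+$ is regular of order $0$. Take $R=\langle\nabla\rangle^{-r}Y^+\langle\nabla\rangle^{r-1}$. ∎

By (2), $1-Rd$ is a bounded projection of $L^2_s(E^1)$ onto $Z_s$. It preserves smoothness, so $Z$ is dense in $Z_s$.

## 3. Proofs of Theorems A and B

### The chart

Define
$$F(a)=a+RdN(a)=(1-Rd)a+R\,d\operatorname{Exp}(a).$$
This is an analytic self-map of $L^2_s(E^1)$ with $F'(0)=1$, so it has an analytic inverse near $0$. For $\alpha$ in a small ball $\mathcal U\subset Z_s$, put
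$$\Psi(\alpha)=\operatorname{Exp}F^{-1}(\alpha),\qquad\tau(\alpha)=d\Psi(\alpha).$$
Then $\Psi$ is an analytic embedding with $\Psi(\alpha)=\Phi+\alpha+O(\|\alpha\|^2)$.

If $d\operatorname{Exp}(a)=0$, then $F(a)=(1-Rd)a$ is closed. Therefore
$$\mathcal M_s=\Psi(\tau^{-1}(0))\quad\text{near }\Phi.\tag{3}$$
Applying $Rd$ to $F(a)=\alpha$ and using (2) gives
$$R\,\tau(\alpha)=0.\tag{4}$$

### Regularity

Clearly $F$ preserves smooth sections and smooth families. We prove the same for its local inverse.

Fix a vector field $v$. Let $U_h$ be pull-back by the flow of $v$ combined with parallel transport, so that $\partial_hU_h=U_h\nabla_v$. Then
$$F_h:=U_hFU_{-h}=1+S_hN_h,\qquad S_h=U_h(Rd)U_{-h},\quad N_h=U_hNU_{-h}.$$
On smooth sections, the $h$-derivatives of $S_h$ are conjugates of iterated commutators of $Rd$ with $\nabla_v$. These are bounded on $L^2_s$, locally uniformly in $h$. By Taylor's formula, $S_h$ is smooth in $h$ in operator norm. The map $N_h$ is a smooth family of smooth fibrewise maps. Hence $(h,a)\mapsto F_h(a)$ is smooth on $\mathbb R\times L^2_s(E^1)$.

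Let $a=F^{-1}(\alpha)$ with $\alpha$ smooth. The continuous curve $h\mapsto U_ha$ solves $F_h(U_ha)=U_h\alpha$, and $F'(a)$ is invertible. By the implicit function theorem this curve is smooth into $L^2_s$ near $h=0$. Thus $\nabla_v^ma\in L^2_s$ for all $m$ and $v$.

If $v_1,\dots,v_l$ span every tangent space, then $\sum_i\nabla_{v_i}^{2m}$ is elliptic. So $a\in L^2_{s+2m}$ for all $m$. The same argument with extra parameters shows that a smooth family of sections $\alpha$ gives a family $a$ that is smooth into every $L^2_{s+2m}$.

### Proof of Theorem A

If $\tau\equiv0$, then (3) gives (c), and the paths $\Psi(t\alpha)$ give (b). Taking Taylor series shows that (b) implies (a).

If (c) holds, then near $\Phi$ the sets $\mathcal M_s\subset\Psi(\mathcal U)$ are submanifolds with the same tangent space at $\Phi$. They therefore coincide near $\Phi$, and $\tau\equiv0$.

Now assume (a), and suppose $\tau\not\equiv0$. Let $\tau_m$ be the first nonzero homogeneous term in the Taylor series of $\tau$. By density, $\tau_m(\alpha)\ne0$ for some smooth $\alpha\in Z$. Take a formal solution $a(t)=t\alpha+\cdots$ of $d\operatorname{Exp}a(t)=0$. Then
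$$F(a(t))=(1-Rd)a(t)=t\alpha+\cdots$$
has coefficients in $Z$. Hence, as formal series,
$$0=\tau\big(F(a(t))\big)=t^m\tau_m(\alpha)+O(t^{m+1}),$$
a contradiction. So (a) implies $\tau\equiv0$. Lemma 1 completes the proof. ∎

### Proof of Theorem B

**Case 1.** The range of $d$ on $L^2_r(E^1)$ is the set of exact elements of $L^2_{r-1}(E^2)$, which is closed by Hodge theory. So (CR) holds. A smooth exact $\sigma\in\Gamma(E^2)$ lies in this range, so $\sigma=dR\sigma$ with $R\sigma$ smooth. Thus $p^2$ is injective, and Theorem A applies.

**Case 2.** Write $d_k=d|_{E^k}$, and let $\pi:W^2\to E^2$ be the orthogonal projection. If the symbol is exact at $E^k$, then $\Delta_k=d_{k-1}d_{k-1}^*+d_k^*d_k$ is elliptic. Its Green operator $G_k$ commutes with both summands. Take $R=G_1d_1^*\pi$ if $k=1$, and $R=d_1^*G_2\pi$ if $k=2$. Then (2) holds, so the range of $d_1$ is the closed subspace $\ker(1-dR)$.

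**Case 3.** We show that the symbol is exact at $E^2$. After a linear change of coordinates, we may take $\xi=dx^1$ and a constant structure on the torus. If $\sigma\in E^2$ and $dx^1\wedge\sigma=0$, then $\cos(2\pi x^1)\sigma$ is exact. It therefore equals $da$ for some $a\in\Gamma(E^1)$. The Fourier coefficient $a_1\in E^1$ of $\sin2\pi x^1$ in $a$ satisfies $\sigma=2\pi\,dx^1\wedge a_1$. Now apply case 2.

**The map $\kappa$.** Use $R=d_1^*G_2\pi$. Let $\Pi$ be the projection onto the finite-dimensional space $\ker\Delta_2\cong H^2(\#)$. Let $\mathcal Y$ be the closed space of exact $\tau\in L^2(W^2)$ with $R\tau=0$. For $\tau\in\mathcal Y$,
$$\pi\tau=\Pi\pi\tau+G_2d_2^*\,d\pi\tau,\qquad d\pi\tau=-d(1-\pi)\tau .$$
Hence
$$\|\tau-\Pi\pi\tau\|_{L^2}\le C\|(1-\pi)\tau\|_{L^2}.$$
So the restriction of $1-\pi$ to $\mathcal Y$ has closed range. Its kernel $\mathcal K$ consists of the exact elements of $\ker\Delta_2$, and thus $\mathcal K\cong\ker p^2$.

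By (4), $\tau(\alpha)\in\mathcal Y$. Let $\kappa(\alpha)$ be its orthogonal projection to $\mathcal K$. Then $\kappa(\alpha)=O(\|\alpha\|^2)$. If $\kappa(\alpha)=0$, closed range and (1) give
$$\|\tau(\alpha)\|_{L^2}\le C\|(1-\pi)\tau(\alpha)\|_{L^2}\le C'\|F^{-1}\alpha\|_{C^0}\|\tau(\alpha)\|_{L^2}.$$
For small $\alpha$ this forces $\tau(\alpha)=0$. Conclude by (3). ∎

## 4. Proof of Theorem D

Let $\Phi_0\in\Lambda^4_+(\mathbb R^8)^*$, and let $S^2_0$ denote the traceless symmetric matrices. For $A\in S^2_0$ the operator $\iota_A$ anticommutes with the Hodge star, as one sees by diagonalising $A$. We obtain a map between 35-dimensional spaces,
$$S^2_0\to\Lambda^4_-,\qquad A\mapsto\iota_A\Phi_0.\tag{5}$$
If $H\subset SO(8)$, this map is injective, hence bijective.

Conversely, suppose (5) is bijective. An element of $H$ preserves $\Phi_0\wedge\Phi_0\ne0$, so it acts as $k\circ\exp(\iota_A)$ with $k\in SO(8)$ and $A\in S^2_0$. The function $f(t)=|\exp(t\iota_A)\Phi_0|^2$ satisfies $f'(0)=0$ and $f(1)=f(0)$. It is strictly convex unless $A=0$. So $H\subset SO(8)$.

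The hypothesis is therefore the non-vanishing of a polynomial in $\Phi_0$. It holds for the quaternionic form $\frac12(\omega_1^2+\omega_2^2+\omega_3^2)$, which is self-dual with stabiliser Sp(2)Sp(1). Hence it holds on an open dense set.

An $\mathcal O$-structure $\Phi$ determines a metric $g_\Phi$ and an orientation. By (5),
$$E^1=E^1_+\oplus\Lambda^4_-,\qquad E^1_+\subset\Lambda^4_+,\qquad\operatorname{rank}E^1_+=29-\dim H .$$

**Part 1.** We use the observation behind Goto's treatment of Spin(7). An exact $L^2$ 5-form $\sigma$ equals $d\beta$ for a coexact $\beta\in L^2_1$. Then $d{*\beta}=0$, so
$$\sigma=d(\beta-*\beta),\qquad\beta-*\beta\in L^2_1(\Lambda^4_-)\subset L^2_1(E^1).\tag{6}$$
Thus $p^2_1$ is injective, and Theorem B applies.

**Part 2.** By (6), applied to smooth forms, the projection $Z\to\Gamma(E^1_+)$ is onto. So $H^1(\#)$ surjects onto the cokernel of $v\mapsto(\mathcal L_v\Phi)_+$. This is a first-order operator from a bundle of rank 8 to a bundle of rank at least 9. Counting $k$-jets at one point, its cokernel has dimension at least
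$$9\binom{k+8}8-8\binom{k+9}8,$$
which tends to infinity with $k$.

**Part 3.** Here $\dim H=13$. A parallel Sp(2)Sp(1)-structure has an Einstein metric [Be, Ch. 14]. Put $\mathcal E(g)=\operatorname{Ric}_g-\frac18\bar s_g\,g$, where $\bar s_g$ is the mean scalar curvature. By a theorem of Berger and Ebin, the kernel of $\mathcal E'$ at an Einstein metric on a closed manifold is finite-dimensional modulo Lie derivatives [Be, Ch. 12].

Let $\dot g(\alpha)$ be the variation of the metric induced by $\alpha\in Z$, and put
$$Z_0=\{\alpha\in Z:\mathcal E'(\dot g(\alpha))=0\}.$$
This space contains all Lie derivatives of $\Phi$. If $\dot g(\alpha)=0$, then $\alpha=\iota_A\Phi$ with $A$ skew. So $\alpha$ is closed and self-dual, hence harmonic. It follows that $Z_0$ is finite-dimensional modulo Lie derivatives.

By part 2 there is an $m$-dimensional subspace $Z'\subset Z$ with $Z'\cap Z_0=0$. On $Z'$, the map $\alpha\mapsto\mathcal E(g_{\Psi(\alpha)})$ vanishes at $0$ and has injective differential there. It is therefore nonzero for small $\alpha\ne0$. The restriction of $\Psi$ to a small ball in $Z'$ is the required family. ∎

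## 5. Proof of Theorem C

We encode in closed forms a linear equation $Jw=0$ for functions on a torus. One of its solutions disappears at a sequence of resonant parameter values.

### 5.1 An operator on the 4-torus

Let $M=\mathbb R^4/\mathbb Z^4$, with complex coordinates $z_1=x_1+ix_3$ and $z_2=x_2+ix_4$. Write $e(y)=e^{2\pi iy}$, and choose a real $\vartheta$ with
$$e(\vartheta)=\lambda:=-\frac{3+4i}5 .$$
Put
$$b_0=b_2=(\vartheta,\sqrt2,\sqrt3,\sqrt5),\qquad b_1=(\tfrac14,0,0,0),\qquad k_m=(1,m,0,0).$$

The number $\lambda$ is not an algebraic integer, so $\vartheta$ is irrational. By the Gelfond–Schneider theorem it is transcendental. Hence $k\cdot b_0\notin\mathbb Z$ for $0\ne k\in\mathbb Z^4$.

Baker's theorem [Ba, Theorem 3.1] says that a nonzero linear form in fixed logarithms of algebraic numbers, with algebraic coefficients of bounded degree and height at most $h$ (where $h\ge2$), has modulus at least $h^{-C}$. Applied to $\log\lambda$ and $\log(-1)$, it gives
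$$|e(k\cdot b_0)-1|\ge c|k|^{-C}\qquad(0\ne k\in\mathbb Z^4).\tag{7}$$

Let $\mathsf F$ be the free group on $L,T_0,T_1,T_2$. It acts on $M$ on the right, with $L$ acting by $(z_1,z_2)\mapsto(z_1+z_2,z_2)$ and $T_j$ by translation by $b_j$. It acts on $C^\infty(M)=C^\infty(M,\mathbb R)$ by $(gu)(x)=u(xg)$. In $\mathbb Z\mathsf F$ define
$$P=3+4T_1+5T_2,\qquad J=P\,(2-L)\,(T_0-1).$$

Let $C^\infty_0$ denote the functions of mean zero. The three factors of $J$ behave as follows.

- $T_0-1$ kills constants and is bijective on $C_0^\infty$, by (7).
- $2-L$ is bijective on $C_0^\infty$. Its inverse $\sum_{m\ge0}2^{-m-1}L^m$ converges because $\|L^mu\|_{C^l}$ grows polynomially in $m$.
- $P$ is a Fourier multiplier $P(k)$. If the first entry of $k$ is even, then $|P(k)|\ge2$. If it is $\pm1$ modulo 4, then $|P(k)|=5|e((k\mp k_0)\cdot b_2)-1|$.

So $P(k)$ vanishes only at $k=\pm k_0$, and (7) gives
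$$\operatorname{im}J=P(C^\infty_0)=\{u:\hat u(0)=\hat u(k_0)=0\}.\tag{8}$$
Since $\sqrt2$ is badly approximable,
$$|P(k_m)|=5|e(m\sqrt2)-1|\ge c/m\qquad(m\ge1).\tag{9}$$
Finally, the function
$$w=(T_0-1)^{-1}(2-L)^{-1}\cos2\pi x_1$$
satisfies $Jw=0$ and $(\lambda-1)\hat w(k_0)=\frac14$.

### 5.2 The structure

Take a wedge of four circles and a 2-sphere, so that $\pi_1=\mathsf F$ and $\pi_2=\mathbb Z\mathsf F$. Attach a 3-cell along $J$ to obtain a complex $K$. Embed a homotopy equivalent finite 3-dimensional polyhedron in $\mathbb R^8$. Let $B$ be the boundary of a smooth regular neighbourhood.

By general position, the inclusion of the 7-manifold $B$ in the neighbourhood is 4-connected. So $\pi_1B=\mathsf F$, and there is a map $K\to B$ inducing isomorphisms on cohomology with local coefficients in degrees at most 3. The cells of $K$ give smooth chains $s_2,s_3$ in $\tilde B$ with
$$\partial s_2=0,\qquad\partial s_3=Js_2 .$$
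The symplectic form of $\mathbb R^8$ restricts to an exact 2-form $\omega_B$ of rank 6 on $B$.

Let $X$ be the quotient of $\tilde B\times M$ by $(gp,x)\sim(p,xg)$. It is a torus bundle over $B$. The closed forms
$$\Omega=dz_1\wedge dz_2,\qquad\mu=\Omega\wedge\bar\Omega$$
descend to $X$, and $\mathcal F=\ker\mu$ is a foliation transverse to the fibres.

Call a form on $X$ *horizontal* if its contraction with every vector tangent to a fibre vanishes. Horizontal forms are identified with forms along $\mathcal F$. Let $D$ be the leafwise differential. Every form divisible by $\mu$ is $\mu\wedge\gamma$ for a unique horizontal $\gamma$, and $d(\mu\wedge\gamma)=\mu\wedge D\gamma$.

Horizontal forms are also the equivariant $C^\infty(M)$-valued forms on $\tilde B$. The de Rham theorem with local coefficients, which holds here by the Poincaré lemma with parameters, gives
$$\int_{s_2}:H^2(D)\xrightarrow{\ \cong\ }\ker J,\qquad\int_{s_3}:H^3(D)\xrightarrow{\ \cong\ }C^\infty(M)/\operatorname{im}J.\tag{10}$$

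Any other foliation $\mathcal F'$ complementary to the fibres has a holonomy action on the base fibre $M$, and hence an operator $J'$. Integrating along its leaves, Stokes' theorem gives
$$\int_{s_3}D'\beta=J'\int_{s_2}\beta\tag{11}$$
for every horizontal 2-form $\beta$.

By (10), choose a horizontal $\beta_1$ with $D\beta_1=0$ and $\int_{s_2}\beta_1=w$. For small $\delta>0$, the form $\beta=\omega_B+\delta\beta_1$ has rank 6 on $\mathcal F$, and $\int_{s_2}\beta=\delta w$. Define
$$\Phi=(\Omega,\ \mu\wedge\beta),$$
regarding $\Omega$ as two real 2-forms. This tuple is closed. It has constant algebraic type, because the 2-forms of rank 6 on $\mathbb R^7$ form a single orbit, which is open.

Let $\mathcal I$ be the ideal of complex forms generated by $dz_1,dz_2$. We need three pointwise facts.

- The first projection maps $E^k$ onto $\mathcal I^{k+1}$, the part of $\mathcal I$ of degree $k+1$. This holds because the forms $i_v\Omega$ fill $\mathcal I^1$.
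- An element of $E^2$ with zero first component has the form $(0,\mu\wedge\gamma)$. This holds because $\iota_A\Omega=0$ implies $\iota_A\mu=0$.
- $E^1$ contains $(0,\mu\wedge\eta)$ for every 2-form $\eta$, by openness of the rank 6 orbit.

### 5.3 Moving the translations

For $c=(c_0,c_1,c_2)\in(\mathbb R^4)^3$, replace each $b_j$ by $b_j+tc_j$. Since $\mathsf F$ is free, this defines a smooth family of flat torus bundles over $B$. Identify them with $X$ by fibrewise translations that are the identity over the base point. We obtain closed forms $\Omega^{tc}$ and $\mu^{tc}$ on $X$.

The pairs $(\Omega^{tc},\mu^{tc}\wedge\beta)$ are $\mathcal O$-structures. Their derivative at $t=0$ is a section $\alpha_c$ of $E^1$, and
$$d\alpha_c=(0,\mu\wedge\gamma_c),\qquad\gamma_c=\tfrac d{dt}\big|_0D^{tc}\beta .$$
Differentiating (11) gives $\int_{s_3}\gamma_c\equiv\delta\dot Jw$ modulo $\operatorname{im}J$. Here
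$$\dot Jw=\dot P\cos2\pi x_1+P(2-L)\dot T_0w,$$
and the last term lies in $\operatorname{im}J$ by (8). Thus $\int_{s_3}\gamma_c$ has mean zero, and its Fourier coefficient at $k_0$ is
$$\pi i\,\delta\,\big(4i\,k_0\cdot c_1+5\lambda\,k_0\cdot c_2\big).\tag{12}$$
Since $i$ and $\lambda$ are linearly independent over $\mathbb R$, this takes every complex value.

### 5.4 The map $p^2$ is injective

Let $\sigma\in\Gamma(E^2)$ be exact, with first component $d\nu$.

Modulo $\mathcal I$, complex forms are generated by horizontal forms and $d\bar z_1,d\bar z_2$. They form a double complex with differential $D+\bar\partial$, where $\bar\partial$ acts along the fibres. Since the holonomy is affine, this complex is the direct sum of its fibrewise constant part and its part of fibrewise mean zero.

The first summand is a subcomplex of the de Rham complex of $X$. On the second, $\bar\partial$ is exact, by Fourier series and a partition of unity on $B$. So the second summand is acyclic.

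As $\nu$ is closed modulo $\mathcal I$, it follows that $\nu\equiv\nu_0+d\chi$ modulo $\mathcal I$, with $d\nu_0=0$. Lift $\nu-\nu_0-d\chi\in\Gamma(\mathcal I^2)$ to a section of $E^1$ and subtract its differential from $\sigma$. We may now assume that $\sigma=(0,\mu\wedge\gamma)$, with $\mu\wedge\gamma$ exact.

The fibre integral of $\mu\wedge\gamma$ is an exact form on $B$. The chain $s_3$ projects to a cycle in $B$, because the coefficients of $J$ sum to zero. Hence $\int_{s_3}\gamma$ has mean zero.

By (12), choose $c$ so that $\int_{s_3}(\gamma-\gamma_c)$ has zero coefficient at $k_0$. By (8) and (10), $\gamma-\gamma_c=D\eta$ for some $\eta$. Therefore
$$\sigma=d\big(\alpha_c+(0,\mu\wedge\eta)\big)\in d\,\Gamma(E^1).$$
So $p^2$ is injective. By Lemma 1, $\Phi$ is formally unobstructed.

### 5.5 An obstructed direction

Take $c_0=(0,1,0,0)$ and $c_1=c_2=0$. By (8), (10) and (12), $\gamma_c=D\eta$ for some $\eta$. Put
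$$\alpha=\alpha_c-(0,\mu\wedge\eta)\in Z.$$
Suppose that there is a path $\Phi_t=(\Omega_t,\mu_t\wedge\beta_t)$ as in Theorem C, where $\mu_t=\Omega_t\wedge\bar\Omega_t$.

For small $t$, $\ker\mu_t$ is a foliation complementary to the fibres. We take $\beta_t$ horizontal, and it is then leafwise closed. Let $w_t=\int_{s_2}\beta_t$, integrated along the leaves of $\ker\mu_t$. By (11) and continuity,
$$J_tw_t=0,\qquad w_t\to\delta w\ \text{ uniformly as }t\to0.\tag{13}$$

**The holonomy stays affine.** The closed form $\Omega_t|_M$ defines an integrable complex structure $I_t$ with trivial canonical bundle [G1, Lemma 4-1-2]. A compact complex surface with trivial canonical bundle and first Betti number 4 is a complex torus [Ko].

So there is a diffeomorphism $h_t=\mathrm{id}+v_t$ of $M$, with $v_t:M\to\mathbb R^4$ of mean zero, that carries $\Omega_t|_M$ to a constant form. The holonomy preserves $\Omega_t|_M$. In the coordinate $h_t$ it is therefore holomorphic on a complex torus, hence affine. Its linear parts are determined by the action on $H_1(M)$ and do not depend on $t$. In particular $T_j$ acts by a translation $b_j(t)$.

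We claim that $v_t\to0$ in $L^2$. The constant form is cohomologous to $\Omega_t|_M$. Hence its complex structure $I_t'$, like $I_t$, converges uniformly to the standard structure $I$. The equation $dh_t\,I_t=I'_t\,dh_t$ gives
$$|[dv_t,I]|\le o(1)\,(1+|dv_t|).$$
Fourier series give $\|dv\|_{L^2}\le C\|[dv,I]\|_{L^2}$, which proves the claim.

From now on, Fourier coefficients at time $t$ are taken in the coordinate $h_t$. By the claim and (13),
$$\hat w_t(k_0)=\frac{\int_Mw_t\,e(-k_0\cdot h_t)\,\mu_t}{\int_M\mu_t}\longrightarrow\delta\hat w(k_0).\tag{14}$$

**The translations are periods.** Pull $X$ back over a loop representing $T_j$, obtaining $S^1\times M$ with circle coordinate $\theta$. For a suitable lift $b_j(t)\in\mathbb R^4$, the class of $\mu_t$ there is
$$\Big(\int_M\mu_t\Big)\bigwedge_{l=1}^4\big(dx_l-b_{j,l}(t)\,d\theta\big).$$
So the entries of $b_j(t)$ are ratios of periods of $\mu_t$. They are continuous in $t$, and their derivatives at $0$ depend only on $\dot\Omega_0$. Comparing with the family $\Omega^{tc}$, we get
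$$b_0(t)=b_0+t(0,1,0,0)+o(t),\qquad b_j(t)=b_j+o(t)\quad(j=1,2).\tag{15}$$

**Resonances occur.** Let $Q$ be the denominator of a continued fraction convergent of $\sqrt2$. The points $q\sqrt2$ with $Q\le q<2Q$ meet every closed arc of length $3/Q$ in $\mathbb R/\mathbb Z$. Hence there are arbitrarily large $q$ with
$$k_q\cdot b_0=\vartheta+q\sqrt2\in\mathbb Z+[-6/q,0].$$
For large such $q$, (15) and the intermediate value theorem give $t_q\in[0,12/q^2]$ with
$$k_q\cdot b_0(t_q)\in\mathbb Z.\tag{16}$$
Also by (15), uniformly for $1\le m\le q$,
$$|P_{t_q}(k_m)-P(k_m)|\le Cq\cdot o(q^{-2})=o(1/q).$$
With (9), this shows that $P_{t_q}(k_m)\ne0$ for $1\le m\le q$ when $q$ is large.

**The contradiction.** At time $t=t_q$ put $u=(T_0-1)w_t$ and $f=(2-L)u$. By (13), $P_tf=0$, so $\hat f(k_m)=0$ for $1\le m\le q$. Since $L$ acts affinely with its original linear part,
$$\hat f(k_m)=2\hat u(k_m)-\zeta_m\hat u(k_{m-1}),\qquad|\zeta_m|=1 .$$
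By (16), $\hat u(k_q)=0$. Descending from $m=q$ to $m=1$ gives $\hat u(k_0)=0$. But by (14), as $q\to\infty$,
$$\hat u(k_0)=\big(e(k_0\cdot b_0(t_q))-1\big)\,\hat w_{t_q}(k_0)\longrightarrow(\lambda-1)\,\delta\,\hat w(k_0)=\delta/4\ne0 .$$
This contradiction proves Theorem C. ∎

## References

[A] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh A 115 (1990).

[Ba] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

[Be] A. Besse, *Einstein Manifolds*, Springer, 1987.

[CM] D. Conti, T. B. Madsen, *Harmonic structures and intrinsic torsion*, arXiv:1308.4083.

[CMS] D. Conti, T. B. Madsen, S. Salamon, *Quaternionic geometry in dimension eight*, arXiv:1610.04833.

[F] U. Fowdar, *On the quaternionic Goldberg conjecture*, arXiv:2611.30608.

[G1] R. Goto, *Deformations of calibrations, Calabi-Yau, HyperKähler, $G_2$ and Spin(7) structures*, arXiv:math/0204288.

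[G2] R. Goto, *Moduli spaces of topological calibrations, Calabi-Yau, HyperKähler, $G_2$ and Spin(7) structures*, Internat. J. Math. 15 (2004); arXiv:math/0112197.

[G3] R. Goto, *On deformations of generalized Calabi-Yau, hyperKähler, $G_2$ and Spin(7) structures I*, arXiv:math/0512211.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[Ki] N. Kieserman, *The Liouville phenomenon in the deformation problem of coisotropics*, arXiv:0805.2468.

[Ko] K. Kodaira, *On the structure of compact complex analytic surfaces I*, Amer. J. Math. 86 (1964).

[Ku] M. Kuranishi, *New proof for the existence of locally complete families of complex structures*, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.

[OP] Y.-G. Oh, J.-S. Park, *Deformations of coisotropic submanifolds and strong homotopy Lie algebroids*, arXiv:math/0305292.

[P] G. Papayanov, *Goto's deformation theory of geometric structures, a Lie-theoretical description*, arXiv:1607.07509.

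[S] S. Salamon, *Almost parallel structures*, arXiv:math/0107146.
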